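\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\inpp}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Handle slides and Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

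\begin{abstract}
Cooper and Krushkal found objects which are invariant under handle slides
modulo the second and third categorified Jones-Wenzl projectors. We give a
short proof of their theorem that uses no explicit model of either projector.
It rests on the observation that their cosets are determined by the Euler
characteristic. The same proof gives handle slide invariant objects at every
level.
\end{abstract}

\maketitle

\section{Introduction}

The $\SU(2)$ quantum invariants of 3-manifolds are built from an element
$\omega_N$ of the skein module of the annulus. A strand can be slid across
this element once the Jones-Wenzl projector $p_N$ is set to zero. Cooper and
Krushkal \cite{CK2} lifted this picture to chain complexes. They replaced
$p_N$ by its categorification $P_N$, formed cosets of the ideal $\inpp{P_N}$,
and exhibited objects $\Omega$ whose cosets are invariant under handle slides
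for $N=2,3$. They conjectured that $\omega_N$ has such a categorification for
every $N$.

Their argument starts from explicit infinite complexes for $P_2$ and $P_3$,
closes each of them in the annulus in two ways, and compares the resulting
tails. In this paper we show that no comparison of differentials is needed.
For complexes $A$ and $B$ at level $N$,
$$\chi(A)-\chi(B)\in\inp{p_N}\quad\Longrightarrow\quad
A+\inpp{P_N}=B+\inpp{P_N}.$$
Handle slide invariance then follows from a calculation with two
Temperley-Lieb diagrams when $N=2$, and with five when $N=3$. Besides
shortening the proof, this removes a difficulty: for $N=3$ the two tails have
the same terms but are not homotopy equivalent (see the remark after theorem
\ref{three}).

The implication has a simple source. The empty diagram is a summand of the
trace of $P_N$, and so the ideal contains the cone of every endomorphism.
Applied to a suitable endomorphism, this lets us discard the differential of
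a complex. Terms which cancel in the Euler characteristic can then be
discarded as well.

The closest earlier idea is Thomason's theorem \cite{Thomason} that membership
in a dense triangulated subcategory is detected by the Grothendieck group.
Lemma \ref{cone} is a standard argument from that theory. We do not need the
theorem itself, and by itself it would not suffice, since the complexes are
infinite and their Euler characteristics are power series. The splitting of
the trace was noted for $N=2$ in \cite{CK2}, as an objection to Verdier
quotients; our proof of it uses Lee's cycle \cite{Lee}. The annular closures
in section \ref{handleslide} are those of \cite{CK2}, and the calculation for
general $N$ is Lickorish's \cite{Lickorish}. A handle slide invariant object
of a different kind, for generic $q$, is constructed in \cite{HRW}. For
another approach to roots of unity see \cite{QRSW}.

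Section \ref{background} recalls the definitions and the one result about
$P_N$ that we quote. Section \ref{cosets} proves the implication above.
Section \ref{handleslide} deduces the theorem of Cooper and Krushkal, and then
its extension to all levels.

\section{Temperley-Lieb spaces and their categorification}\label{background}

This section fixes notation, following \cite{DBN, CK1, CK2}. Throughout,
$N\geq1$ and $\Sigma$ is a compact oriented surface with non-empty boundary,
which may carry marked points.

\subsection{Temperley-Lieb spaces}
Put $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $R^N\subset\Z((q))$ be the ring
generated by $q^{\pm1}$ and the expansions of $1/[1],\dots,1/[N]$. The space
$\TL^N(\Sigma)$ is the $R^N$-module spanned by multi-curves ending at the
marked points, where a circle bounding a disk counts as $[2]$. It has a basis
of \emph{reduced} multi-curves, those with no such circle.

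Let $e_i$ be the usual generators of the Temperley-Lieb algebra. The
Jones-Wenzl projectors \cite{KL} are idempotents, fixed by horizontal and
vertical reflection, and given by $p_1=1$ and
\begin{equation}\label{wenzl}
p_{k+1}=p_k'-\frac{[k]}{[k+1]}\,p_k'\,e_1\,p_k',
\end{equation}
where $p_k'$ is $p_k$ placed on strands $2,\dots,k+1$. In particular,
\begin{equation}\label{low}
p_2=1-\frac{1}{[2]}e_1,\qquad
p_3=1-\frac{[2]}{[3]}(e_1+e_2)+\frac1{[3]}(e_1e_2+e_2e_1).
\end{equation}
The ideal $\inp{p_N}\subset\TL^N(\Sigma)$ is spanned by the elements obtained
by placing $p_N$ in a disk $D^2\subset\Sigma$ and a multi-curve outside it.

\subsection{Chain complexes}
The category $\Cob(\Sigma)$ has objects $q^jD$, where $D$ is a multi-curve.
Its morphisms are degree zero $\Z[\alpha]$-linear combinations of dotted
cobordisms, subject to the following relations: a sphere is $0$, a sphere with
one dot is $1$, two dots on one component equal $\alpha$, and necks can be
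cut. These relations give the \emph{delooping} isomorphism between a trivial
circle and $q^{-1}\emptyset\oplus q\,\emptyset$. The projection to
$q^{-1}\emptyset$ is the undotted cap.

Complexes are bounded below, the differential raises degree, and each chain
group is a finite direct sum. We write $C[1]^k=C^{k+1}$. After delooping,
each $C^k$ is a sum of objects $q^jD$ with $D$ reduced, which we call the
\emph{terms} of $C$.

\begin{definition}
A complex $C$ is \emph{convergent} if only finitely many multi-curves occur
in its terms and, for every $m$, only finitely many of its terms $q^jD$ have
$j\leq m$. Its \emph{Euler characteristic} $\chi(C)$ is the sum of
$(-1)^kq^jD$ over all $k$ and all terms $q^jD$ of $C^k$. The category
$\Kom^N(\Sigma)$ consists of the convergent complexes with
$\chi(C)\in\TL^N(\Sigma)$.
\end{definition}

Sums, shifts, cones and gluings of convergent complexes are convergent, and
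$\chi$ is compatible with these operations. (In \cite{CK1} the extreme
$q$-degrees of $C^k$ are asked to increase with $k$. For a convergent complex
this can always be arranged by adding a contractible summand.)

We use only the following properties of the categorified projectors.

\begin{theorem}[{\cite[sections 2 and 3]{CK1}}]\label{projector}
For each $n$ the universal projector $P_n$ is a convergent complex in
non-negative degrees with $\chi(P_n)=p_n$. Its degree zero chain group is the
identity diagram $1_n$, which occurs in no other degree.
\end{theorem}

\begin{definition}[\cite{CK2}]
The \emph{ideal} $\inpp{P_N}$ is the smallest full subcategory of the homotopy
category of $\Kom^N(\Sigma)$ that is closed under isomorphisms, grading shifts
and cones, and contains every complex obtained by gluing $P_N$ to an object of
$\Kom^N(\Sigma\smallsetminus D^2)$.

Write $A\sim B$ if $A$ and $B$ are joined by a finite zigzag of maps whose
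cones lie in $\inpp{P_N}$. Equivalently, $B$ is obtained from $A$ by
repeatedly coning on objects of the ideal. The \emph{coset} $A+\inpp{P_N}$
consists of all $B\sim A$.
\end{definition}

The ideal is closed under finite sums. It is not closed under summands, but
since $B\simeq\Cone(A\to A\oplus B)$,
\begin{equation}\label{cancel}
A,\ A\oplus B\in\inpp{P_N}\quad\Longrightarrow\quad B\in\inpp{P_N}.
\end{equation}

\section{Cosets}\label{cosets}

In this section we show that the Euler characteristic of a complex determines
its coset. Let $\Tr(P_N)$ be the complex obtained by closing all $N$ strands
of $P_N$ in a disk.

\begin{lemma}\label{split}
The complex $q^{-N}\emptyset$, in degree zero, is a direct summand of
$\Tr(P_N)$.
\end{lemma}

\begin{proof}
Let $x_i$ be a dot on the $i$th strand of $1_N$. Adjoin a formal square root
$a$ of $\alpha$ and write
$$\prod_{i=1}^N\big(x_i+(-1)^ia\big)=z+az',\qquad
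z,z'\in\Z[\alpha][x_1,\dots,x_N].$$
Let $g:1_N\to q^jD$ be an entry of the first differential of $P_N$. Since
$D\neq1_N$, some arc of $D$ joins adjacent points $i,i+1$ on one side. Strands
$i$ and $i+1$ therefore lie on the same component of every cobordism from
$1_N$ to $D$, so $gx_i=gx_{i+1}$. As $(x_i+a)(x_i-a)=0$, we get $gz=0$.

Hence $N$ cups decorated by $z$ define a chain map
$\iota:q^{-N}\emptyset\to\Tr(P_N)$. Since $P_N$ vanishes in negative degrees,
$N$ undotted caps define a chain map $\pi$ in the other direction. The only
monomial of $z$ with a dot on every strand is $x_1\cdots x_N$, so
$\pi\iota=1$. Finally $\pi$ is the projection onto one term of $\Tr(P_N)$, and
the other terms form a subcomplex complementary to the image of $\iota$.
\end{proof}

\begin{lemma}\label{cone}
If $Y$ is any convergent complex and $f:Y\to Y$ is a chain map, then
$\Cone(f)\in\inpp{P_N}$. In particular $Y\oplus Y[1]\in\inpp{P_N}$.
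\end{lemma}

\begin{proof}
Both $\Cone(f)$ and $Y\oplus Y[1]$ have Euler characteristic zero, so they lie
in $\Kom^N(\Sigma)$ even if $Y$ does not. Placing $\Tr(P_N)$ in a small disk
near $\partial\Sigma$ gives an object
$$M=q^N(Y\oplus Y[1])\sqcup\Tr(P_N)\in\inpp{P_N}.$$
By lemma \ref{split}, $M\cong Y\oplus Y'$ for some $Y'$. Then
$\Cone(f)\simeq\Cone(f\oplus1_{Y'}:M\to M)$ lies in the ideal.
\end{proof}

\begin{proposition}\label{zero}
Every convergent complex $C$ with $\chi(C)=0$ lies in $\inpp{P_N}$.
\end{proposition}

\begin{proof}
After a shift, $C$ vanishes in negative degrees. Let $\bar C$ be $C$ with its
differential replaced by zero.

We first show that $\bar C$ is in the ideal. Each $q^jD$ occurs in $\bar C$
finitely often, and as often in even degrees as in odd ones. Match its even
occurrences with its odd ones. For each matched pair, in degrees $r<s$, take
one more copy of $q^jD$ in every degree strictly between $r$ and $s$. Let $W$
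be the sum of all these new copies, with zero differential. Only finitely many
pairs contribute to a given degree, and each pair contributes finitely many
copies, so $W$ is a convergent complex. Since each $s-r$ is odd, both $W$ and
$W\oplus\bar C$ are sums of runs of an even number of equal terms in
consecutive degrees. Thus both have the form $Y\oplus Y[1]$. Lemma \ref{cone}
and (\ref{cancel}) give $\bar C\in\inpp{P_N}$.

Now let $C^{\geq n}$ be the subcomplex of $C$ in degrees at least $n$, and put
$$T=C^{\geq0}\oplus C^{\geq1}\oplus C^{\geq2}\oplus\cdots.$$
The group $T^k$ consists of $k+1$ copies of $C^k$, so $T$ is a convergent
complex. Let $f:T\to T$ be zero on $C^{\geq0}=C$ and the inclusion
$C^{\geq n+1}\to C^{\geq n}$ on the other summands. The cone of this inclusion
is homotopy equivalent to $C^n$, placed in degree $n$. Hence
$$\Cone(f)\simeq\bar C\oplus C[1].$$
Lemma \ref{cone} and (\ref{cancel}) give $C[1]\in\inpp{P_N}$, and so
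$C\in\inpp{P_N}$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $A,B\in\Kom^N(\Sigma)$ and $\chi(A)-\chi(B)\in\inp{p_N}$. Then
$A\oplus Q\cong B\oplus Q'$ for some $Q,Q'\in\inpp{P_N}$. In particular
$A\sim B$.
\end{theorem}

\begin{proof}
Any series $\sum r_jq^j\in R^N$ is the Euler characteristic of a complex with
zero differential: put $|r_j|$ copies of $q^j\emptyset$ in degree $2j$ or
$2j+1$, according to the sign of $r_j$. Gluing such complexes to multi-curves
and to $P_N$, and taking a finite sum, we find $U\in\inpp{P_N}$ with
$\chi(U)=\chi(A)-\chi(B)$. Set
$$Q=A[1]\oplus B\oplus U,\qquad Q'=A[1]\oplus A\oplus U.$$
Then $A\oplus Q\cong B\oplus Q'$. Since $\chi(Q)=0$ and
$\chi(A[1]\oplus A)=0$, proposition \ref{zero} puts $Q$ and $Q'$ in the ideal.
\end{proof}

\section{Handle Slides}\label{handleslide}

Draw the annulus as a disk with a central hole, and mark the top and bottom
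points of its outer boundary. Let $\sL$ and $\sR$ be the arcs joining these
points to the left and to the right of the hole. Let $X$ be a circle around
the hole and $O$ a trivial circle. For a complex $\Omega$ in the unmarked
annulus, $\sL\Omega$ and $\sR\Omega$ are formed by inserting $\Omega$ next to
the hole.

The coset of $\Omega$ is \emph{invariant under handle slides} if
$\sL\Omega\sim\sR\Omega$. As in \cite{CK2}, our objects are sums
$\Omega=\Omega_+\oplus\Omega_-$, and we also prove the refinement used there
for spin manifolds, that a slide exchanges the two summands:
\begin{equation}\label{slide}
\sL\Omega\sim\sR\Omega,\qquad \sL\Omega_+\sim\sR\Omega_-,\qquad
\sL\Omega_-\sim\sR\Omega_+.
\end{equation}
All three statements follow from the single condition
\begin{equation}\label{test}
\sL\,\chi(\Omega_+)-\sR\,\chi(\Omega_-)\in\inp{p_N}.
\end{equation}
Indeed, reflecting (\ref{test}) gives the same condition with $\sL$ and $\sR$
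exchanged. Apply theorem \ref{criterion} to these two conditions and to their
difference. The resulting isomorphisms $A\oplus Q\cong B\oplus Q'$ can be
glued to any object of $\Kom^N$ outside the annulus, so slides may be
performed inside larger diagrams.

To check (\ref{test}) we close Temperley-Lieb diagrams in the annulus. Number
the strands of a diagram from left to right. The closure $F_n$ places an
$n$-strand diagram to the left of the hole, joins strand $1$ to the marked
points, and closes strands $2,\dots,n$ around the hole.

\subsection{Handle Slides and The Second Projector}
Let $\Omega_+=X$ and $\Omega_-=O$.

\begin{theorem}[{\cite[Theorem 5.4]{CK2}}]\label{two}
These objects satisfy (\ref{slide}) for $N=2$. In particular the coset
$\Omega+\inpp{P_2}$ is invariant under handle slides.
\end{theorem}

\begin{proof}
Let $G_2$ place a two-strand diagram to the right of the hole, join strand $1$
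to the marked points, and close strand $2$ by a small arc on its right. Then
$F_2(1)=\sL X$, $G_2(1)=[2]\sR$ and $F_2(e_1)=G_2(e_1)=\sR$. By (\ref{low}),
$$\sL X-[2]\sR=F_2(p_2)-G_2(p_2)\in\inp{p_2},$$
which is (\ref{test}).
\end{proof}

\subsection{Handle Slides and The Third Projector}
Let $\Omega_+=X^2$ and $\Omega_-=X\sqcup O$.

\begin{theorem}[{\cite[Theorem 5.8]{CK2}}]\label{three}
These objects satisfy (\ref{slide}) for $N=3$. In particular the coset
$\Omega+\inpp{P_3}$ is invariant under handle slides.
\end{theorem}

\begin{proof}
Let $G_3$ place a three-strand diagram to the right of the hole, close strand
$1$ around the hole, join strand $2$ to the marked points, and close strand
$3$ by a small arc on its right. The five diagrams close up as follows.
$$\begin{array}{c|ccccc}
 & 1 & e_1 & e_2 & e_1e_2 & e_2e_1\\ \hline
F_3 & \sL X^2 & \sR X & [2]\sL & \sL & \sL\\
G_3 & [2]\sR X & [2]\sL & \sR X & \sL & \sL
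\end{array}$$
The coefficients of $e_1$ and $e_2$ in (\ref{low}) are equal, so
$$\sL X^2-[2]\sR X=F_3(p_3)-G_3(p_3)\in\inp{p_3},$$
which is (\ref{test}).
\end{proof}

\begin{remark}
The proof in \cite{CK2} identifies the tails $F_3(P_3^{\geq1})$ and
$G_3(P_3^{\geq1})$ by reordering summands. Their terms agree, but their
differentials do not. In the model of $P_3$ used there, the differential from
degree $4$ to degree $5$ has diagonal entries $q^5e_i\to q^7e_i$, each the sum
of a dot on the upper turnback and a dot on the lower one. Both dots lie on
the trivial circle in $F_3(e_2)$, whereas both lie on the arc in $G_3(e_1)$.
After delooping, each tail has exactly two terms $q^6\sL$. The map between
them is $2$ in the first tail and $0$ in the second. For degree reasons no
non-zero endomorphism of $q^6\sL$ factors through the other terms, so the
tails are not homotopy equivalent. They do lie in the same coset, by theorem
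\ref{criterion}.
\end{remark}

\subsection{The magic element at all levels}
Let $\phi_k$ and $\Phi_k$ be the closures of $p_k$ and $P_k$ around the hole,
with $p_0$ and $P_0$ empty. Let $\Omega_+$ be the sum of the complexes
$\Tr(P_k)\sqcup\Phi_k$ over even $k$ with $0\leq k\leq N$, and let $\Omega_-$
be the sum over odd $k$ in the same range. Since $\Tr(p_k)=[k+1]$, the object
$\Omega=\Omega_+\oplus\Omega_-$ lies in $\Kom^N$ and categorifies the magic
element:
$$\chi(\Omega)=\sum_{k=0}^N[k+1]\phi_k=\omega_N.$$

\begin{theorem}\label{all}
These objects satisfy (\ref{slide}) for every $N\geq1$.
\end{theorem}

\begin{proof}
Let $a_k=F_k(p_k)$, let $b_k$ be its mirror image, and set $a_0=b_0=0$. Apply
$F_{k+1}$ to (\ref{wenzl}). The term $p_k'$ becomes $\sL\phi_k$. In the term
$p_k'e_1p_k'$, move both projectors around to the right of the hole, where
they merge into one. The turnbacks of $e_1$ join its outermost strand to the
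marked points, so this term becomes $b_k$. We obtain the first of the
following equations, and the second is its mirror image:
$$[k+1]\,\sL\phi_k=[k+1]a_{k+1}+[k]b_k,\qquad
[k+1]\,\sR\phi_k=[k+1]b_{k+1}+[k]a_k.$$
They hold for $0\leq k<N$, the case $k=0$ being $a_1=\sL$ and $b_1=\sR$. Add
the first equation for even $k<N$ and subtract the second for odd $k<N$. The
right-hand side telescopes to $[N]a_N$ or $-[N]b_N$. Since $a_N$, $b_N$,
$\sL\phi_N$ and $\sR\phi_N$ all lie in $\inp{p_N}$, this gives (\ref{test}).
\end{proof}

\subsection{Summary}
Theorems \ref{two} and \ref{three} recover the handle slide theorem of
\cite{CK2}, and theorem \ref{all} supplies the objects conjectured there for
all $N$. The proof also shows a limitation of the coset construction. By
theorem \ref{criterion}, the coset of a complex depends only on its Euler
characteristic modulo $\inp{p_N}$. A 3-manifold invariant finer than the
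decategorified one would have to record more than which coset an object
belongs to.

\end{document}
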